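\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\msh}{\mathscr H}
\newcommand{\inp}[2]{\langle#1,#2\rangle}

\title{Spinorial Yamabe-type Problems on $S^m$:\\ Short Proofs and a Corrected Energy Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the conformally invariant Dirac equation
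\[
D_g\psi=f(x)|\psi|_g^{\frac2{m-1}}\psi
\]
on $S^m$, with $f$ close to $1$ or $g$ close to the round metric. For the first problem we give a short, complete proof of the multiplicity theorem of Isobe and Xu. To first order, the reduced functional is the hyperbolic harmonic extension of the perturbation. A single radial identity then computes its degree in all dimensions and reduces genericity to the finite-dimensional Sard theorem. For the second problem the same framework gives their two solutions under a weaker hypothesis. The negative sign that they state for the second-order term of the energy is false in general. We give a counterexample and a formula for this term.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed spin manifold of dimension $m\ge2$ with Dirac operator $D_g$, and put $q=\frac{2m}{m-1}$. The equation $D_g\psi=f|\psi|^{q-2}\psi$ is conformally invariant. On surfaces its solutions describe immersions into $\R^3$ with mean curvature $f$. For $f\equiv1$ it is the Euler--Lagrange equation of the B\"ar--Hijazi--Lott invariant $\lambda^+_{\min}$ \cite{Am}. This invariant never exceeds its value on the round sphere $(S^m,g_0)$ \cite{AGHM}, and whether the inequality is strict in all other conformal classes is an open problem.

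We study two perturbations of the equation on the round sphere:
\begin{align}
D_{g_0}\psi&=(1+\eps H)|\psi|^{q-2}\psi,\label{P1}\\
D_{g_\eps}\psi&=|\psi|^{q-2}\psi,\qquad g_\eps=g_0\big((1+\eps h)\,\cdot\,,\cdot\big).\label{P2}
\end{align}
Here $H$ is a function and $h$ is a field of symmetric endomorphisms of $TS^m$. Isobe \cite{I13,I15} obtained existence results for \eqref{P1}. Isobe and Xu \cite{IX} stated a multiplicity theorem for each equation, namely Theorems 1.1 and 1.4 of their paper (our numbering follows its arXiv version). We give simpler proofs of the first theorem in full and of the existence part of the second. The energy assertion of the second is false as stated, so we disprove it and prove a corrected version. No result of \cite{I13,I15,IX} is used.

\subsection{Existence results for the PDE problems}

Write $\omega_m$ for the volume of $(S^m,g_0)$, and set
\[
N=2^{[m/2]},\qquad A_m=\Big(\frac m2\Big)^m\omega_m .
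\]
Both equations are invariant under the unit complex numbers $S^1$. If $m\equiv2,3,4\pmod 8$, they are also invariant under the unit quaternions $S^3$ \cite[Section 1.7]{Fr}.

Let $\msh$ be the open set of those $H\in C^2(S^m)$ which satisfy the following conditions, where $\mathfrak m(H,x)$ is the Morse index.
\begin{itemize}
\item[(H-1)] $H$ is a Morse function and $\Delta H\neq0$ at its critical points.
\item[(H-2)] $\displaystyle\Sigma(H):=\sum_{\nabla H(x)=0,\ \Delta H(x)<0}(-1)^{\mathfrak m(H,x)}\neq(-1)^m$.
\end{itemize}
Fix a stereographic projection $\pi$ from a point $o\in S^m$. For $\xi\in\R^m$, let $\tau_\xi$ be the M\"obius transformation $x\mapsto\pi^{-1}(\pi(x)+\xi)$, which fixes $o$.

\begin{Thm}\label{T1}
Let $m\ge2$. There is an open dense subset $\msh_0$ of $\msh$ with the following properties.
\begin{itemize}
\item[$(1)$] If $H\in\msh_0$ and $|\eps|>0$ is small, then \eqref{P1} has at least $N$ distinct $S^1$-orbits of non-trivial solutions. If $m\equiv2,3,4\pmod8$, it has at least $N/2$ distinct $S^3$-orbits.
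\item[$(2)$] Let $H_1,\dots,H_l\in\msh_0$ and $H=\sum_iH_i\circ\tau_{-\xi_i}$, with $\min_{i\ne j}|\xi_i-\xi_j|$ sufficiently large. Then for small $|\eps|>0$ the numbers of orbits are at least $lN$ and $lN/2$, respectively.
\item[$(3)$] These solutions vanish nowhere and satisfy $\int_{S^m}(1+\eps H)|\psi_\eps|^q=A_m+O(\eps)$.
\end{itemize}
\end{Thm}

This contains \cite[Theorem 1.1]{IX}, where $\msh_0$ is residual and $o$ is a common minimum point of the $H_i$.

For \eqref{P2} we use $\pi$ to regard a compactly supported symmetric matrix function $h$ on $\R^m$ as an endomorphism field on $S^m$. Then $g_\eps$ is conformal to $g_{\R^m}+\eps h$ away from $o$.

\begin{Thm}\label{T2}
Let $m\ge4$. Let $h^{(1)},h^{(2)}$ be smooth, compactly supported, diagonal matrix functions, neither of which is a function times the identity. Put $h=h^{(1)}+h^{(2)}(\cdot-x_0)$. If $|x_0|$ is large, then for small $|\eps|>0$ equation \eqref{P2} has two distinct nowhere vanishing solutions $\psi_1,\psi_2$, with
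\begin{equation}\label{exp}
\int_{S^m}|\psi_i|^q\,dv_{g_\eps}=A_m+C_i\eps^2+O(\eps^3),\qquad C_i>0 .
\end{equation}
As $|x_0|\to\infty$, $C_i$ tends to a positive number that depends only on $h^{(i)}$ and $m$.
\end{Thm}

In \cite[Theorem 1.4]{IX} each $h^{(i)}$ is assumed to be \emph{elementary}. This implies that $\partial_kh^{(i)}_{kk}=0\neq\partial_kh^{(i)}_{jj}$ at some point, for some $k\ne j$. So Theorem \ref{T2} contains part (1) of that theorem. Part (2) asserts an expansion like \eqref{exp} with $C_i<0$, which cannot hold in general.

\begin{Thm}\label{T3}
Let $m\ge4$, let $\chi\in C_c^\infty(\R^m)$ be radial and equal to $1$ near $0$, and take
\[
h^{(1)}=h^{(2)}=\chi(x)\,x_m\diag(1,\dots,1,0),\qquad x_0=(0,\dots,0,t),\quad t\in\R .
\]
Then any non-trivial solutions $\psi_\eps$ of \eqref{P2} satisfy
\[
\liminf_{\eps\to0}\ \eps^{-2}\Big(\int_{S^m}|\psi_\eps|^q\,dv_{g_\eps}-A_m\Big)\ge0 .
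\]
\end{Thm}

These matrices are $(m,\infty)$-elementary at $0$ in the sense of \cite[Definition 1.3]{IX}, so they satisfy the hypotheses of \cite[Theorem 1.4]{IX} in every dimension $m\geq4$. Remark \ref{slip} locates the error.

\subsection{Geometric applications}

The construction of embedded spheres of mean curvature $1+\eps H$ in \cite[Theorem 1.7]{IX} rests on the statement of Theorem \ref{T1} and is unaffected.

The strict inequality $\lambda^+_{\min}(g_\eps)<\lambda^+_{\min}(g_0)$ of \cite[Theorem 1.8]{IX} is deduced there from $C_i<0$. In Section \ref{S4} we attach to $h$ an explicit function $Q_h$. Solutions with a negative coefficient of $\eps^2$ exist if and only if $Q_h$ takes a negative value (Remark \ref{crit}), and in that case the strict inequality follows. We do not decide whether it holds for the metrics of Theorem \ref{T3}.

\subsection{Overview of the method}

We stay on the sphere and work in H\"older spaces near Killing spinors, where the equation is smooth. The reduction is the standard one of \cite{AM}, and the count of orbits on a projective space is the idea of \cite{IX}. The closest later work known to us is by Xu, Xu and Yang \cite{XXY}, who carry the scheme of \cite{IX} over to the Einstein--Dirac system. They also reduce in a strong norm, and they find the kernel by pairing with a Killing spinor, as we do in Lemma \ref{nondeg}. That lemma is due to Isobe \cite{I13}; see also \cite{WZ}.

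The simplification for \eqref{P1} comes from the harmonicity of the reduced function on hyperbolic space, through identity \eqref{radial}. This identity replaces the reflection argument, the estimates at infinity and the separate case $m=2$ in \cite{IX}. It also replaces the Sard--Smale argument, because adding a linear function to $H$ turns out to be enough. Parametrizing by the ball and computing a degree from $\nabla H$ and $\Delta H$ go back to the scalar curvature problem \cite{CY,CGY}.

For \eqref{P2} we pass to the transverse traceless gauge, as is classical for the scalar Yamabe functional. In this gauge a Killing spinor already solves the equation up to $O(\eps^2)$. No linearized equation has to be solved, and no expansion in the concentration parameter is needed. Our formula for $Q_h$ has a positive term and a spinor-dependent term. Wei and Xu \cite{WX} found this structure for metric profiles built from a Weyl tensor, together with solutions of energy above the spherical value.

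\subsection{Organization of the paper}

Section \ref{S2} sets up the reduction. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}. The Appendix contains the counterexample and is not needed for the other two theorems.

\section{The precise framework}\label{S2}

We write $D=D_{g_0}$ and $\Delta=\dv\nabla$. The real part of the Hermitian product is $(\cdot,\cdot)$, and $\inp\cdot\cdot$ is its integral. Clifford multiplication by a vector $X$ is skew, and $X\cdot X\cdot=-|X|^2$. Unless indicated otherwise, integrals are over $(S^m,g_0)$. The letter $G$ denotes $S^1$, or $S^3$ when the latter acts.

\subsection{The critical manifold}

The connection $\hat\nabla_X=\nabla_X+\frac12X\cdot$ is metric and flat, and the Schr\"odinger--Lichnerowicz formula reads
\begin{equation}\label{SL}
\hat\nabla^*\hat\nabla=\Big(D+\frac m2-1\Big)\Big(D-\frac m2\Big);
\end{equation}
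see \cite{B96}. The parallel sections of $\hat\nabla$ are the Killing spinors. They form a space $\ck$ of complex dimension $N$, which equals $\ker(D-\frac m2)$ by \eqref{SL}. They have constant length, so the sphere
\[
\cn=\{\ga\in\ck:\ |\ga|^{q-2}=m/2\}
\]
consists of critical points of $J_0(\psi)=\frac12\inp{D\psi}\psi-\frac1q\int|\psi|^q$.

Let $\B$ be the open unit ball of $\R^{m+1}$. For $p\in\B$ and $x\in S^m$ put
\[
\rho_p(x)=\frac{1-|p|^2}{|x-p|^2},\qquad \phi_p(x)=\rho_p(x)(x-p)-p,\qquad g_p=\phi_p^*g_0=\rho_p^2g_0 .
\]
Every orientation preserving M\"obius transformation is some $\phi_p$ followed by a rotation, and rotations preserve $\ck$. Hence the conformal orbit of $\cn$ is
\[
\cm=\big\{z_{p,\ga}=\rho_p^{\frac{m-1}2}\phi_p^*\ga:\ p\in\B,\ \ga\in\cn\big\}.
\]
Here the spin lift of $\phi_p$ is continuous in $p$ and trivial at $p=0$, and spinors for conformal metrics are identified by the usual fibrewise isometry. Each element of $\cm$ is a critical point of $J_0$ at the level $E_0=A_m/2m$, and
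\[
|z_{p,\ga}|^q=(m/2)^m\rho_p^m .
\]
The affine function $1/\rho_p$ determines $p$ smoothly. So $\cm$ is an embedded copy of $\B\times\cn$, of dimension $m+2N$, and $G$ acts on the second factor.

Let $L_z$ be the linearization at $z$ of the gradient $\nabla J_0(\psi)=D\psi-|\psi|^{q-2}\psi$. It is symmetric and elliptic.

\begin{Lem}\label{nondeg}
$\ker L_z=T_z\cm$ for every $z\in\cm$.
\end{Lem}

\begin{proof}
Clearly $T_z\cm\subset\ker L_z$, so it suffices to bound the dimension of the kernel by $m+2N$. By conformal invariance we may take $z=\ga\in\cn$. The equation $L_\ga\varphi=0$ is
\[
\Big(D-\frac m2\Big)\varphi=\frac m{m-1}\,u\ga,\qquad u=\frac{(\varphi,\ga)}{|\ga|^2}.
\]
Applying $D+\frac m2-1$ gives $\hat\nabla^*\hat\nabla\varphi=\frac m{m-1}\nabla u\cdot\ga+mu\ga$. Pair this pointwise with the parallel section $\ga$. Since $(\nabla u\cdot\ga,\ga)=0$, we get $-\Delta u=mu$. Thus $u$ lies in a space of dimension $m+1$. If $u=0$, then $\varphi\in\ck$ and $\varphi\perp\ga$, which leaves $2N-1$ dimensions.
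\end{proof}

\subsection{The perturbation method}

Let $D_\eps$ be a smooth family of symmetric first order differential operators with $D_0=D$. Let $H\in C^2(S^m)$, and suppose that
\[
J_\eps(\psi)=\frac12\inp{D_\eps\psi}\psi-\frac1q\int(1+\eps H)|\psi|^q
\]
is $G$-invariant. At a critical point,
\begin{equation}\label{level}
\int(1+\eps H)|\psi|^q=2mJ_\eps(\psi).
\end{equation}
Fix $\alpha\in(0,1)$. On the open set of nowhere vanishing spinors in $C^{1,\alpha}$, the $L^2$-gradient $\nabla J_\eps(\psi)\in C^{0,\alpha}$ is a smooth function of $(\eps,\psi)$.

\begin{Lem}\label{red}
Let $K\subset\B$ be a closed ball. For small $|\eps|$ there are injective $G$-equivariant maps $u_\eps:K\times\cn\to C^{1,\alpha}$, smooth in $(\eps,z)$, such that $u_0(z)=z$, $u_\eps(z)$ vanishes nowhere, and $\nabla J_\eps(u_\eps(z))\in T_z\cm$. If $z$ is a critical point of $F_\eps=J_\eps\circ u_\eps$, then $\nabla J_\eps(u_\eps(z))=0$.
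\end{Lem}

\begin{proof}
Let $\Pi_z$ be the $L^2$-projection onto $T_z\cm$, and consider the equation
\[
(1-\Pi_z)\nabla J_\eps(z+w)+\Pi_zw=0 .
\]
Its $w$-derivative at $\eps=0$, $w=0$ is $L_z+\Pi_z:C^{1,\alpha}\to C^{0,\alpha}$. This is invertible by Lemma \ref{nondeg} and Schauder theory. The implicit function theorem and compactness give a unique small solution $w(\eps,z)$, which is smooth in $(\eps,z)$ and equivariant by uniqueness. Put $u_\eps(z)=z+w(\eps,z)$. This map is $C^1$-close to the inclusion, so it is injective and its values vanish nowhere. Finally, if $dF_\eps(z)=0$ and $t=\nabla J_\eps(u_\eps(z))$, then
\[
0=dF_\eps(z)t=\inp t{du_\eps(z)t}\ge(1-C|\eps|)\inp tt .\qedhere
\]
\end{proof}

\section{Perturbations of the geometric potential}\label{S3}

In this section $D_\eps=D$. Since $\nabla J_0=0$ on $\cm$, we have $\partial_\eps F_\eps(z)|_{\eps=0}=-\frac1q\int H|z|^q$. Therefore
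\begin{equation}\label{first}
F_\eps(p,\ga)=E_0-(m-1)E_0\,\eps\,R(\eps,p,\ga),\qquad
R(0,p,\ga)=\Psi_H(p):=\frac1{\omega_m}\int H\rho_p^m,
\end{equation}
with $R$ smooth and $G$-invariant.

\subsection{The topological degree}

The function $\rho_p^m$ is the Poisson kernel of $\B$ with its hyperbolic metric. We use three classical facts, valid for continuous $H$ \cite{Ah}. The function $\Psi_H$ is harmonic for that metric. It extends continuously to $\overline\B$ with boundary values $H$. Finally, $\Psi_{H\circ\phi}=\Psi_H\circ\phi$ for each M\"obius transformation $\phi$, extended to an isometry of $\B$.

In the coordinates $p=\tanh(r/2)\,\theta$ the hyperbolic metric is $dr^2+\sinh^2r\,g_0$. Let $H\in C^2$. The map $H\mapsto\Psi_H$ commutes with rotations, hence with Killing vector fields. So $\Delta_\theta\Psi_H=\Psi_{\Delta H}$, and $\nabla_\theta\Psi_H\to\nabla H$ uniformly as $r\to\infty$. Integrating the Laplace equation $\partial_r(\sinh^mr\,\partial_r\Psi_H)=-\sinh^{m-2}r\,\Delta_\theta\Psi_H$, we obtain
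\begin{equation}\label{radial}
\sinh^mr\;\partial_r\Psi_H(r,\theta)=-\int_0^r\Psi_{\Delta H}(s,\theta)\sinh^{m-2}s\,ds .
\end{equation}

\begin{Lem}\label{deg}
If $H$ satisfies {\rm(H-1)}, then the degree of $\nabla\Psi_H$ on the sphere of radius $r$ is $\Sigma(H)-(-1)^m$ for large $r$. In particular, $\Psi_H$ has a critical point whenever $H\in\msh$.
\end{Lem}

\begin{proof}
For every $m\ge2$ the integral $\int_0^r\sinh^{m-2}s\,ds$ diverges as $r\to\infty$. So the right side of \eqref{radial}, divided by this integral, tends uniformly to $-\Delta H(\theta)$. Thus, after its tangential and radial parts are multiplied by positive factors, $\nabla\Psi_H$ tends uniformly to
\[
V(\theta)=\nabla H(\theta)-\Delta H(\theta)\,\theta .
\]
By (H-1) this field has no zero, so the degree in question is $\deg V$.

Extend $V$ to the shell $\{(1+s)\theta:0\le s\le S\}$ as $V(\theta)-s\theta$, with $S>\max|\Delta H|$. On the outer sphere the extension points inward and has degree $(-1)^{m+1}$. Its zeros are given by $\nabla H(\theta)=0$ and $s=-\Delta H(\theta)>0$. Near a zero we may replace $\Delta H$ by its value there without changing the index. The Jacobian is then $\diag\big((1+s)^{-1}\nabla^2H,-1\big)$, so the index is $-(-1)^{\mathfrak m(H,\theta)}$. Hence $(-1)^{m+1}-\deg V=-\Sigma(H)$.
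\end{proof}

\begin{Lem}\label{gen}
The set $\msh_0$ of those $H\in\msh$ for which $\Psi_H$ has a non-degenerate critical point is open and dense in $\msh$.
\end{Lem}

\begin{proof}
It is open because $H\mapsto\Psi_H$ is continuous from $C^0(S^m)$ to $C^2_{\rm loc}(\B)$.

For density, let $y=(\Psi_{x_1},\dots,\Psi_{x_{m+1}})$ be the extension of the coordinate functions. By rotational symmetry $y=\beta(r)\theta$. Differentiating under the integral gives $dy(0)=\frac{2m}{m+1}\mathrm{Id}$, so $\beta>0$ for small $r>0$. Since $\Delta x_j=-mx_j$, identity \eqref{radial} reads
\[
\sinh^mr\;\beta'(r)=m\int_0^r\beta(s)\sinh^{m-2}s\,ds .
\]
It follows that $\beta$ and $\beta'$ are positive for all $r>0$. Thus $dy$ is invertible everywhere.

Given $H\in\msh$, we can therefore write $d\Psi_H=\sum_ja_j\,dy_j$ with $a:\B\to\R^{m+1}$ smooth. For $b\in\R^{m+1}$ the critical set of $\Psi_{H-b\cdot x}=\Psi_H-b\cdot y$ is $a^{-1}(b)$. These critical points are non-degenerate if $b$ is a regular value of $a$. By Sard's theorem there are arbitrarily small regular values $b$. For these, $H-b\cdot x\in\msh$, so a critical point exists by Lemma \ref{deg}.
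\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Let $p_*$ be a non-degenerate critical point of $\Psi_H$. By \eqref{first} and the implicit function theorem, the equation $\partial_pR(\eps,p,\ga)=0$ has a unique solution $p=p(\eps,\ga)$ near $p_*$, for all $\ga\in\cn$ and small $|\eps|$. This solution is smooth and $G$-invariant. Each critical point of $\ga\mapsto F_\eps(p(\eps,\ga),\ga)$ gives a critical point of $F_\eps$.

This function of $\ga$ descends to $\cn/G$, which is $\mathbb{CP}^{N-1}$ or $\mathbb{HP}^{N/2-1}$. These spaces have Lusternik--Schnirelmann category $N$ and $N/2$, so it has at least that many critical orbits. By Lemma \ref{red}, the map $u_\eps$ sends them to distinct orbits of solutions.

(2) Let $p_i$ be a non-degenerate critical point of $\Psi_{H_i}$. We have
\[
H\circ\tau_{\xi_i}=H_i+\sum_{j\ne i}H_j\circ\tau_{\xi_i-\xi_j}.
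\]
As $\min_{i\neq j}|\xi_i-\xi_j|\to\infty$, the last sum tends pointwise and boundedly to a constant. By dominated convergence, $\Psi_H\circ\tau_{\xi_i}$ tends in $C^2_{\rm loc}$ to $\Psi_{H_i}$ plus a constant. So $\Psi_H$ has a non-degenerate critical point within hyperbolic distance $1$ of $\tau_{\xi_i}(p_i)$. These $l$ points are distinct, since the distances between the points $\tau_{\xi_i}(p_i)$ tend to infinity. Take $K$ containing all of them in its interior, and apply the proof of (1) at each.

(3) The solutions vanish nowhere by Lemma \ref{red}. The expansion follows from \eqref{level} and \eqref{first}.
\end{proof}

\section{Perturbations of the background metric}\label{S4}

In this section $H=0$ and $m\ge4$, and $h$ is any smooth field of symmetric endomorphisms.

\subsection{The Bourguignon--Gauduchon identification}

Equation \eqref{P2} and the integral of $|\psi|^q$ are conformally invariant. We may therefore replace $g_\eps$ by the conformal metric that has the volume form of $g_0$. It can be written as $g=g_0(B^{-1}\cdot,B^{-1}\cdot)$, with $B$ symmetric and positive and $\det B=1$. The isometry $B:(TS^m,g_0)\to(TS^m,g)$ lifts to the spinor bundles \cite{BG}. It turns $D_g$ into an operator $D_\eps$ as in Section \ref{S2}.

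Let $(e_i)$ be a local $g_0$-orthonormal frame, and let $\sum'$ denote a sum over pairwise distinct indices.

\begin{Lem}\label{BGf}
Under this identification,
\[
D_g=\sum_ie_i\cdot\nabla_{Be_i}+\frac12(\dv B)\cdot{}+\Theta\cdot{},\qquad
\Theta=\frac14\sum_{i,j,l}{}'g_0\big(B^{-1}(\nabla_{Be_i}B)e_j,e_l\big)\,e_ie_je_l .
\]
\end{Lem}

\begin{proof}
The local formula for the spin connection gives $D_g=\sum e_i\cdot\nabla_{Be_i}+\frac14\sum T_{ijl}\,e_ie_je_l$, where
\[
T_{ijl}=g_0\big(B^{-1}\nabla^g_{Be_i}(Be_j)-\nabla_{Be_i}e_j,\,e_l\big)
\]
is skew in $j,l$. The tensor $\nabla^g-\nabla$ is symmetric, so it does not contribute to $\sum'$, and this part of the sum is $\Theta$. The remaining terms form a vector $W$. Now $W\cdot$ is skew and $\Theta\cdot$ is symmetric, while the adjoint of $\sum e_i\cdot\nabla_{Be_i}$ exceeds it by $(\dv B)\cdot$. Since $D_g$ is symmetric, $W=\frac12\dv B$.
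\end{proof}

\subsection{The second-order term}

Let $\ct$ be the space of endomorphism fields $g_0^{-1}\mathcal L_Xg_0+f\,\mathrm{Id}$, with $X$ a vector field and $f$ a function. It depends only on the conformal class of $g_0$. For $p\in\B$, York's decomposition \cite{Yo} gives
\[
h\in k_p+\ct,\qquad \tr k_p=0,\qquad\dv_{g_p}k_p=0 .
\]
This decomposition is orthogonal in $L^2(g_p)$, and $h\mapsto k_p$ is bounded on $H^1(g_p)$ by elliptic regularity. The bound is independent of $p$, since all the metrics $g_p$ are isometric. For a symmetric $k$ define the $3$-form
\[
\Omega(k)=\sum_{i,j,l}{}'g_p\big((\nabla_{e_i}k)e_j,\,ke_l\big)\,e_ie_je_l ,
\]
where the frame and the connection are those of $g_p$. With $\ga_p=\phi_p^*\ga$, a Killing spinor of $g_p$, set
\begin{equation}\label{Q}
Q_h(p,\ga)=\frac1{32}\int\Big(|k_p|^2|\ga_p|^2-\big(\Omega(k_p)\cdot\ga_p,\ga_p\big)\Big)\,dv_{g_p}.
\end{equation}
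By construction $Q_{\phi^*h}(\phi^*z)=Q_h(z)$ for orientation preserving M\"obius transformations $\phi$.

Call a smooth curve $\psi_\eps$ in $C^{1,\alpha}$ an \emph{approximate solution at} $z$ if $\psi_0=z$ and $\nabla J_\eps(\psi_\eps)=O(\eps^2)$.

\begin{Prop}\label{second}
There is an approximate solution at each $z\in\cm$, and every such solution satisfies
\[
J_\eps(\psi_\eps)=E_0+\eps^2Q_h(z)+O(\eps^3).
\]
Moreover, $F_\eps=E_0+\eps^2Q_h+O(\eps^3)$ uniformly on $K\times\cn$.
\end{Prop}

\begin{proof}
Let $\psi_\eps$ be an approximate solution at $z$, and put $\delta=u_\eps(z)-\psi_\eps=O(\eps)$. Then $\nabla J_\eps(u_\eps(z))=L_z\delta+O(\eps^2)$. The left side lies in $T_z\cm$, and $L_z\delta$ is orthogonal to $T_z\cm$. So $L_z\delta=O(\eps^2)$, and
\[
F_\eps(z)-J_\eps(\psi_\eps)=\inp{\nabla J_\eps(\psi_\eps)}\delta+\tfrac12\inp{L_z\delta}\delta+O(\eps^3)=O(\eps^3).
\]
Since $F_\eps(z)$ is smooth in $(\eps,z)$, it remains only to exhibit one approximate solution with the stated energy.

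Diffeomorphisms and conformal changes that depend smoothly on $\eps$ preserve this task, as long as the spinors are smooth. We may thus assume $p=0$ and $z=\ga$. Write $h=k+g_0^{-1}\mathcal L_Xg_0+f\,\mathrm{Id}$ with $k=k_0$. Pull back $g_\eps$ by the flow of $X$ at time $-\eps$, and normalize the volume form again. Then $B=\exp(-\frac\eps2k+O(\eps^2))$, with a trace-free exponent. Consequently
\[
\tr B=m+\frac{\eps^2}8|k|^2+O(\eps^3),\qquad \dv B=O(\eps^2),\qquad
\Theta=-\frac{\eps^2}{16}\Omega(k)+O(\eps^3).
\]
For the last equality, note that $\nabla_{Be_i}B$ is symmetric, so the factor $B^{-1}$ in $\Theta$ may be replaced by $B^{-1}-1=\frac\eps2k+O(\eps^2)$.

Since $\nabla_Y\ga=-\frac12Y\cdot\ga$ for all $Y$, Lemma \ref{BGf} gives
\[
\nabla J_\eps(\ga)=(D_g-D)\ga=\tfrac12(\tr B-m)\ga+\tfrac12(\dv B)\cdot\ga+\Theta\cdot\ga=O(\eps^2).
\]
So the constant curve $\ga$ is an approximate solution. Its energy is $E_0+\frac12\inp{(D_g-D)\ga}\ga$. The vector $\dv B$ does not contribute to this, and we obtain \eqref{Q}.
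\end{proof}

\begin{Lem}\label{props}
$(1)$ $Q_h(p,\ga)\to0$ uniformly in $\ga$ as $|p|\to1$.

$(2)$ If $h$ is diagonal and compactly supported in $\R^m$, and is not a function times the identity, then $\sup Q_h>0$.
\end{Lem}

\begin{proof}
(1) By \eqref{Q}, $|Q_h(p,\ga)|\le C\|k_p\|_{L^2(g_p)}\|h\|_{H^1(g_p)}$. We first show that the second norm is bounded. The connections of $g_p$ and $g_0$ differ by terms linear in $d\log\rho_p$. With $v=\rho_p^{(m-2)/2}$ this gives
\[
\int|\nabla^{g_p}h|^2_{g_p}\,dv_{g_p}\le C\int\rho_p^{m-2}\big(1+|d\log\rho_p|^2\big)\le C\int\big(v^2+|dv|^2\big).
\]
The last integral is comparable to the total scalar curvature of $g_p$, which does not depend on $p$.

Next, given $\theta\in S^m$, choose $T\in\ct$ with $T(\theta)=h(\theta)$. By orthogonality,
\[
\|k_p\|^2_{L^2(g_p)}\le\int|h-T|^2\rho_p^m=\omega_m\Psi_{|h-T|^2}(p)\longrightarrow0\qquad\text{as }p\to\theta .
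\]
Compactness of $S^m$ completes the proof of (1).

(2) As $m\ge4$, a product of three distinct $e_i$ anticommutes with a fourth, so it has trace zero on spinors. Hence the second term of \eqref{Q} sums to zero when $\ga\in\cn$ runs through an orthogonal basis of $\ck$. It follows that $\max_\ga Q_h(p,\ga)>0$ unless $h\in\ct$.

Suppose $h\in\ct$. On $\R^m$ we then have $h_{ij}=\partial_iX_j+\partial_jX_i+f\delta_{ij}$. For distinct $i,l,n$,
\[
2\partial_l\partial_nX_i=\partial_lh_{in}+\partial_nh_{il}-\partial_ih_{ln}=0 .
\]
So $\partial_l\partial_n(h_{ii}-h_{jj})=0$ for distinct $i,j,l,n$. Compact support forces $h_{ii}=h_{jj}$ for all $i,j$, contrary to the hypothesis.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{props} there is a closed ball $U\subset\B$ such that, for $i=1,2$,
\[
\mu_i:=\sup_\cm Q_{h^{(i)}}=\max_{U\times\cn}Q_{h^{(i)}}>\max_{\partial U\times\cn}Q_{h^{(i)}},\qquad\mu_i>0 .
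\]
A translate of $h^{(i)}$ by $\pm x_0$ is supported in a set of spherical volume $O(|x_0|^{-2m})$. On that set it is bounded and its spherical gradient is $O(|x_0|^2)$. So it tends to $0$ in $H^1(g_0)$ as $|x_0|\to\infty$. The quadratic forms $h\mapsto Q_h(z)$ are bounded on $H^1(g_0)$, uniformly for $z\in U\times\cn$. Hence
\[
Q_h\to Q_{h^{(1)}}\quad\text{and}\quad Q_{\tau_{x_0}^*h}\to Q_{h^{(2)}}\qquad\text{uniformly on }U\times\cn .
\]

Put $U_1=U$ and $U_2=\tau_{x_0}(U)$. For large $|x_0|$ these sets are disjoint. The maximum $M_i$ of $Q_h$ on $U_i\times\cn$ is close to $\mu_i$, and it exceeds the maximum on $\partial U_i\times\cn$. Fix such an $x_0$ and take $K\supset U_1\cup U_2$. By Proposition \ref{second}, for small $|\eps|>0$ the maximum of $F_\eps$ on $U_i\times\cn$ is attained in the interior and equals $E_0+M_i\eps^2+O(\eps^3)$. Lemma \ref{red} gives two distinct nowhere vanishing solutions, and \eqref{level} gives \eqref{exp} with $C_i=2mM_i$.
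\end{proof}

\begin{Rem}\label{crit}
If $Q_h$ takes a negative value, we can minimize $F_\eps$ instead. By Lemma \ref{props}(1), this gives a solution with $\int|\psi|^q=A_m+2m\eps^2\min Q_h+O(\eps^3)$. In the same way, both constants in Theorem \ref{T2} can be made negative if both functions $Q_{h^{(i)}}$ take negative values. If $Q_h\ge0$, then Proposition \ref{all} below shows that no family of solutions has a negative coefficient of $\eps^2$.
\end{Rem}

\appendix
\section{Appendix}

\subsection{The energy of solutions near the spherical level}

We keep the setting of Section \ref{S4}. Let $q'=\frac{2m}{m+1}$, and give $W^{1,q'}\subset L^q$ the conformally invariant norm $\|\psi\|=\|D\psi\|_{q'}$. We use the sharp inequality
\begin{equation}\label{sob}
A_m^{1/m}\inp{D\psi}\psi\le\|\psi\|^2 ,
\end{equation}
which follows from Hijazi's inequality; see \cite{Am}. It implies that a non-trivial solution of $\nabla J_0(\psi)=0$ has $\int|\psi|^q\ge A_m$. We also use the classification of ground states: if equality holds here, then $\psi\in\cm$ \cite{Am,BMW}.

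\begin{Prop}\label{all}
Let $\psi_\eps$ be non-trivial solutions of \eqref{P2}, for a sequence $\eps\to0$, with $I_\eps=\int|\psi_\eps|^q\le A_m+o(1)$. Then along a subsequence there are $z_\eps\in\cm$ such that
\[
I_\eps=A_m+2m\eps^2Q_h(z_\eps)+o(\eps^2).
\]
\end{Prop}

\begin{proof}
Write $D_\eps=D+\eps D_1+\eps^2D_2+O(\eps^3)$ as operators from $W^{1,q'}$ to $L^{q'}$. The equation gives $\|\psi_\eps\|=(1+O(\eps))I_\eps^{1/q'}$ and $\inp{D\psi_\eps}{\psi_\eps}=I_\eps+O(\eps)\|\psi_\eps\|^2$. So $I_\eps\to A_m$ by \eqref{sob}, and $\nabla J_0(\psi_\eps)\to0$ in $L^{q'}$.

\emph{Step 1: compactness.} By Hersch's lemma \cite{He}, there is a M\"obius transformation after which the measure $|\psi_\eps|^qdv$ has barycentre $0$. Pull back $h$ by the same transformation. This changes neither the operator norms in the expansion of $D_\eps$ nor the set of values of $Q_h$. Along a subsequence, $\psi_\eps\rightharpoonup z_*$ with $\nabla J_0(z_*)=0$, and $|\psi_\eps|^qdv\rightharpoonup\mu$.

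Suppose $z_*=0$. Applying \eqref{sob} to $\eta\psi_\eps$, with $\eta$ smooth, gives in the limit
\[
A_m^{1/m}\int\eta^2d\mu\le\Big(\int|\eta|^{q'}d\mu\Big)^{\frac{m+1}m}.
\]
Then every Borel set has $\mu$-measure $0$ or $A_m$. So $\mu$ is a point mass, which contradicts the condition on the barycentre. Hence $z_*\neq0$, which forces $\int|z_*|^q=A_m$ and $z_*\in\cm$. The convergence is then strong in $L^q$, and by the equation it is strong in $W^{1,q'}$.

\emph{Step 2: expansion.} Write $\psi_\eps=z+w$, where $z=z_\eps\in\cm$ tends to $z_*$, and $w\to0$ is $L^2$-orthogonal to $T_z\cm$. Lemma \ref{nondeg} and elliptic estimates give $\|w\|\le C\|L_zw\|_{q'}$. The equation reads
\[
L_zw+\eps D_1z=o(\|w\|)+O(\eps^2).
\]
So $w=\eps v$, where $v$ is bounded and $L_zv+D_1z=o(1)$. Taylor's formula yields
\[
J_\eps(z+\eps v)=E_0+\tfrac\eps2\inp{D_1z}z+\eps^2P(v)+o(\eps^2),\qquad
P(v)=\tfrac12\inp{L_zv}v+\inp{D_1z}v+\tfrac12\inp{D_2z}z .
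\]
Proposition \ref{second}, applied for each fixed $z$ and $h$, provides $v_0$ with $L_zv_0=-D_1z$. It also shows that $\inp{D_1z}z=0$ and $P(v_0)=Q_h(z)$. Finally,
\[
|P(v)-P(v_0)|=\tfrac12\big|\inp{L_z(v-v_0)}{v-v_0}\big|\le C\|L_z(v-v_0)\|_{q'}^2=o(1).
\]
The claim follows from \eqref{level}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

By Proposition \ref{all} it suffices to show that $Q_h\ge0$. We prove that the second term of \eqref{Q} integrates to zero.

The field $h$ is invariant under the group $O(m-1)$ acting on $x_1,\dots,x_{m-1}$. On $S^m$ this is a linear action on a subspace $\R^{m-1}\subset\R^{m+1}$. Given $p\in\B$, choose an $(m-2)$-dimensional subspace $Y\subset\R^{m-1}$ orthogonal to $p$. The group $O(Y)$ preserves $h$ and commutes with $\phi_p$. After pulling back by $\phi_p^{-1}$ we may therefore assume that $p=0$ and that $\Omega=\Omega(k_0)$ is an $O(Y)$-invariant $3$-form on $S^m$.

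The Killing spinors are the restrictions of the constant spinors of $\R^{m+1}$ (half-spinors if $m$ is odd). A tangent vector $X$ at $x$ acts on them as $\pm x\cdot X$ in the Clifford algebra of $\R^{m+1}$ \cite{B98}. So $\Omega$ acts as $\pm x\wedge\Omega$, and
\[
\int(\Omega\cdot\ga,\ga)=\pm(\Xi\cdot\ga,\ga),\qquad \Xi=\int x\wedge\Omega\in\Lambda^4\R^{m+1}.
\]
The $4$-vector $\Xi$ is $O(Y)$-invariant. Take an orthonormal basis adapted to $Y\oplus Y^\perp$. Since $\dim Y^\perp=3$, each basis $4$-vector contains a factor from $Y$, and it changes sign under the reflection in that factor. Hence $\Xi=0$. \qed

\begin{Rem}\label{slip}
The negative sign in \cite{IX} comes from Proposition 4.7 there. Its proof, in Appendix A.3, uses the identity
\[
\int_{\R^m}\frac{x_m^4\,dx}{(1+|x|^2)^{m+1}}=c\int_{\R^m}\frac{x_m^2\,dx}{(1+|x|^2)^m}
\]
with $c=\frac{3(m+2)}{8m}$. One integration by parts in $x_m$ shows that $c=\frac3{2m}$. With this value, the coefficient of $\lambda^2$ computed in that proposition is zero. This is to be expected, since a matrix function that is affine in $x$ is locally an infinitesimal change of coordinates.
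\end{Rem}

\end{document}
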